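\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Vol}{\operatorname{Vol}}

\title{A Variational Characterization of Discrete Surfaces\\ with Constant Affine Mean Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Craizer, Anciaux and Lewiner proved that discrete affine minimal surfaces with indefinite metric are critical points of a discrete affine area. We extend their theorem to every value of the affine mean curvature and turn it into a characterization. An asymptotic net satisfying a local sign condition is critical for the affine area at fixed volume if and only if it has constant affine mean curvature. For arbitrary quadrangular nets, we characterize those that remain critical after one subdivision: they have constant affine mean curvature, up to creases along planar coordinate polygons. Examples show that the converse with no hypothesis at all is false, for every value of the mean curvature.
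\end{abstract}

\section{Introduction}

A smooth non-degenerate surface in $\R^3$ is critical for the affine area exactly when its affine mean curvature $H$ vanishes, and it is critical at fixed volume exactly when $H$ is constant. Both facts follow from the classical first variation formula (see \cite{NS,VV}). One would like a discrete theory to retain them.

When the metric is indefinite, the usual discrete model is the asymptotic net. Bobenko and Schief \cite{BS} defined affine spheres in this setting. Craizer, Anciaux and Lewiner \cite{CAL} constructed discrete affine minimal surfaces by a Weierstrass formula, and proved that they are critical for the total affine area $\cF$ of the bilinear patches spanned by the quadrangles. They asked whether the minimality condition can be dropped from their construction. K\"aferb\"ock and Pottmann \cite{KP} identified these minimal nets with the nets whose bilinear patches join smoothly, and Huhnen-Venedey and R\"orig \cite{HR} studied smooth interpolations of general asymptotic nets by hyperboloids. Using such interpolations, Vargas and Craizer \cite{VC} defined the nets of constant affine mean curvature, a class that contains the minimal nets and the affine spheres. As far as we know, the variational theorem of \cite{CAL} has been neither extended to $H\neq0$ nor given a converse.

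Here we do both. We attach to each quadrangle a hyperboloid patch, which is varied together with the vertices. Eliminating the patches leaves an explicit functional $\cF_H$ of the vertices, with $\cF_0=\cF$. Nets of constant affine mean curvature $H$ turn out to be critical for $\cF_H$, and their interpolations are critical even under piecewise smooth variations. For an arbitrary quadrangular net, this stronger property is equivalent to the criticality of a single subdivision. It forces constant affine mean curvature whenever the net is asymptotic or has no planar coordinate polygon (Theorem \ref{variational}).

We then prove two converses that need no subdivision. A critical asymptotic net has constant affine mean curvature if its vertices satisfy a sign condition, which holds for fine approximations of smooth surfaces. In general position, one such vertex is enough (Theorem \ref{asymptotic}). For nets not assumed to be asymptotic, the same conclusion holds if the patches join smoothly next to the boundary and one determinant at each vertex is non-zero (Theorem \ref{boundary}). These converses appear to be new already for $H=0$.

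Some hypothesis is necessary. For each $H$ we exhibit a critical net on $\Z^2$ that does not have constant affine mean curvature, and for $H=0$ it can be taken asymptotic, with folded crosses. The sign condition is sharp as a local condition (Proposition \ref{sharp}). We do not know whether there is an asymptotic counterexample on all of $\Z^2$ without folds, nor whether the determinant condition of Theorem \ref{boundary} can be removed.

Section 2 collects the smooth formulas, and Section 3 describes the patches and the nets of constant affine mean curvature. Section 4 introduces the functional and proves Theorem \ref{variational}. Section 5 contains the other two converses and the examples.

\section{Preliminaries}

\noindent{\bf Notation.} We write $X\cdot Y$, $X\times Y$ and $[X,Y,Z]$ for the inner product, the cross product and the determinant in $\R^3$. The subscripts $s$ and $t$ indicate partial derivatives.

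\medskip

For a smooth map $r(s,t)$, put $L=[r_s,r_t,r_{ss}]$, $M=[r_s,r_t,r_{st}]$ and $N=[r_s,r_t,r_{tt}]$. In the indefinite case the affine area density is $\omega=(M^2-LN)^{1/4}$. Suppose that the coordinates are asymptotic, so that $L=N=0$, and that $M>0$. The affine normal and co-normal are $\xi=r_{st}/\omega$ and $\nu=(r_s\times r_t)/\omega$. The affine mean curvature $H$ is determined by $\xi_s+Hr_s\in\R r_t$, or equivalently by $\xi_t+Hr_t\in\R r_s$ (see \cite{CAL,NS}). We have
\begin{equation}\label{smooth}
\nu_s=r_s\times\xi,\qquad \nu_t=\xi\times r_t,\qquad \nu_{st}=-H\omega\nu .
\end{equation}
The first two identities are checked by pairing with $r_s,r_t,\xi$, and the third follows by differentiation. They imply Lelieuvre's equations
\begin{equation}\label{LelSmooth}
r_s=\nu\times\nu_s,\qquad r_t=-\nu\times\nu_t .
\end{equation}

Let $\delta$ denote the derivative at $\tau=0$ along $r+\tau V$. Since $LN=O(\tau^2)$, equations \eqref{smooth} give
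$$
2\,\delta\omega=\delta M/\omega=\nu\cdot V_{st}-\nu_t\cdot V_s-\nu_s\cdot V_t,
$$
and hence
\begin{equation}\label{dArea}
\delta\omega=-\tfrac32H\omega\,\nu\cdot V+\tfrac12(\nu\cdot V)_{st}-(\nu_t\cdot V)_s-(\nu_s\cdot V)_t .
\end{equation}
For the volume density of the cone over the surface, the product rule gives
\begin{equation}\label{dVol}
\tfrac13\,\delta[r,r_s,r_t]=\omega\,\nu\cdot V+\tfrac13[r,V,r_t]_s+\tfrac13[r,r_s,V]_t .
\end{equation}

\section{Definitions and first properties}

Throughout, $D\subset\Z^2$ is a product of two intervals of integers, finite or infinite, each with at least three elements. For a quadrangle with lower left vertex $(u,v)$, we abbreviate $q(u+i,v+j)$ to $q_{ij}$. A {\it net} is a map $q:D\to\R^3$ such that
$$
F^2:=[q_{10}-q_{00},\,q_{01}-q_{00},\,q_{11}-q_{00}]
$$
is positive on every quadrangle, and we take $F>0$. These are the maps on which the functional $\cF=\sum F$ of \cite{CAL} is defined.

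A vertex is {\it interior} if it belongs to four quadrangles, and an edge is interior if it belongs to two. Every interior edge has an interior endpoint. A {\it coordinate polygon} is the image of a row or column of vertices, and it is interior if its edges are. The {\it cross} at a vertex consists of the edges issuing from it. A net is {\it asymptotic} if all its crosses are planar, including those at the boundary.

\subsection{Interpolation by quadrics}

Given a quadrangle and $\theta\in\R$, put $\kappa=e^{2\theta}$ and consider the patch
\begin{equation}\label{patch}
r(s,t)=\frac{(1-s)(1-t)q_{00}+s(1-t)q_{10}+(1-s)t\,q_{01}+\kappa st\,q_{11}}{1+(\kappa-1)st},
\end{equation}
where $0\le s,t\le1$. These are the interpolating quadrics of \cite{HR,VC}, and $\theta=0$ gives the bilinear patch. The mean curvature and the co-normal in the next lemma were computed in \cite{VC}, where $H$ appears with the opposite sign.

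\begin{lemma}\label{quadric}
The parameterization \eqref{patch} is asymptotic and has the following properties, where $\Omega=e^\theta F$.
\begin{enumerate}
\item Its affine mean curvature is the constant $4\sinh\theta/F=2(\kappa-1)/\Omega$. Its affine area is $F\theta/\sinh\theta$, read as $F$ when $\theta=0$.
\item The co-normal $\nu$ is an affine function of the point $r$. At the corners,
\begin{gather}
q_{1j}-q_{0j}=\nu_{0j}\times\nu_{1j},\qquad q_{i1}-q_{i0}=-\nu_{i0}\times\nu_{i1},\label{Lel}\\
[\nu_{00},\nu_{01},\nu_{10}]=\Omega,\qquad \kappa(\nu_{00}+\nu_{11})=\nu_{10}+\nu_{01}.\label{Moutard}
\end{gather}
\item In the interior of the patch, $\nu\cdot\partial_\theta r>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The coordinate curves are straight, so $L=N=0$. Put $k=\kappa-1$ and $W=1+kst$. Take $q_{00}$ as the origin and use the basis $q_{10}$, $q_{01}$, $\kappa q_{11}-q_{10}-q_{01}$, whose determinant is $\Omega^2$. Then $r=(s,t,st)/W$ and
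$$
r_s=\frac{(1,-kt^2,t)}{W^2},\quad r_t=\frac{(-ks^2,1,s)}{W^2},\quad r_{st}=\frac{(-2ks,-2kt,1-kst)}{W^3}.
$$
Hence $\omega=\Omega/W^2$ and $\xi=((0,0,1)-2kr)/\Omega$. Item 1 follows, because $\iint W^{-2}\,ds\,dt=(\log\kappa)/k$.

Write $r=(X,Y,Z)$. In the dual basis,
$$
\nu=\frac{\Omega}{W}(-t,-s,1-kst)=\Omega\,(-Y,-X,1-2kZ).
$$
This is affine in $r$, and its corner values satisfy \eqref{Moutard}. Integrating \eqref{LelSmooth} along the edges gives \eqref{Lel}.

Finally, $\partial_\theta r=2\kappa st(q_{11}-r)/W$ and $q_{11}=(1,1,1)/\kappa$. Therefore $\nu\cdot\partial_\theta r=2\Omega\,st(1-s)(1-t)/W^2$.
\end{proof}

An {\it interpolated net} $S$ is a net with a patch \eqref{patch} in each quadrangle $f$. We write $H_f$ for the affine mean curvature of that patch. For each $H\in\R$, a net has exactly one interpolation with $H_f=H$ for all $f$, given by $\sinh\theta=HF/4$. We call it the {\it $H$-interpolation}.

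\subsection{Nets of constant affine mean curvature}

Orient each edge $e=ab$ in the direction of increasing $u$ or $v$. If $e$ is interior, let $\nu^+$ be the co-normal of the patch above it or to its right, and $\nu^-$ that of the other patch. The {\it jump} $J_e=\nu^+-\nu^-$ is an affine function on the edge, and we put
$$
\partial J_e=J_e(b)-J_e(a).
$$
By \eqref{Lel}, $\nu^+$ and $\nu^-$ are orthogonal to the edge, and so is the jump.

We call $e$ {\it smooth} if $J_e=0$. This happens exactly when the two patches have the same oriented tangent planes along $e$. Indeed, if $\nu^+=\rho\nu^-$ with $\rho>0$, then \eqref{LelSmooth} gives $\rho^2=1$.

\begin{definition}
A net has {\it constant affine mean curvature} $H$, or is an {\it $H$-net}, if all interior edges of its $H$-interpolation are smooth.
\end{definition}

This is the definition of \cite{VC}, with tangent planes understood as oriented. It has the following description by co-normals at the vertices.

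\begin{proposition}
A net $q$ is an $H$-net if and only if there is a map $\nu:D\to\R^3$ which, on every quadrangle, satisfies \eqref{Lel} and
\begin{equation}\label{camc}
\Omega:=[\nu_{00},\nu_{01},\nu_{10}]>0,\qquad (1+\tfrac12H\Omega)(\nu_{00}+\nu_{11})=\nu_{10}+\nu_{01}.
\end{equation}
\end{proposition}

\begin{proof}
Necessity follows from Lemma \ref{quadric}. Conversely, put $\kappa=1+H\Omega/2$, which is non-zero by \eqref{camc}. From \eqref{Lel} we get $(q_{10}-q_{00})\times(q_{01}-q_{00})=\Omega\nu_{00}$ and $F^2=\Omega[\nu_{00},\nu_{11},\nu_{10}]=\Omega^2/\kappa$. So $\kappa>0$, and the patch with this value of $\kappa$ has mean curvature $H$ and co-normal $\nu_{00}$ at $q_{00}$. Its co-normals at the other corners are parallel to the given ones, being orthogonal to the same edges. By \eqref{Lel} they are equal to them.
\end{proof}

In particular $H$-nets are asymptotic, and the $0$-nets are precisely the discrete affine minimal surfaces of \cite{CAL}. The indefinite proper affine spheres of \cite{BS} with $F^2>0$ and $\Omega>0$ are $H$-nets with $H\ne0$ (see \cite{VC}).

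\begin{lemma}\label{jump}
If $\partial J_e=0$ and the cross at one endpoint of $e$ is planar, then $e$ is smooth.
\end{lemma}

\begin{proof}
Let $J$ be the constant value of the jump. By \eqref{Lel}, $\nu^+(a)\times\nu^+(b)=\nu^-(a)\times\nu^-(b)\ne0$. Hence $\nu^-(a)$ and $\nu^-(b)$ are independent, and $J$ is a multiple of $\nu^-(b)-\nu^-(a)$. The planar cross makes $J$ a multiple of $\nu^-(a)$ or of $\nu^-(b)$ as well, so $J=0$.
\end{proof}

\section{Variational property}

\subsection{Affine area and volume}

For an interpolated net, define
$$
\cA=\sum_f\frac{F\theta}{\sinh\theta},\qquad \Vol=\frac13\sum_f\iint[r,r_s,r_t]\,ds\,dt,\qquad \cE_H=\cA+\tfrac32H\Vol .
$$
When $D$ is infinite, we use only derivatives of these sums in which finitely many terms change.

A {\it discrete deformation} changes finitely many interior vertices and finitely many parameters $\theta$, smoothly in time. More generally, a {\it variation} $V$ is a family of smooth vector fields on the patches, all but finitely many of them zero, such that:
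\begin{itemize}
\item the fields agree at each interior vertex and vanish at the boundary vertices;
\item at each point of an interior edge, the two fields differ by a vector parallel to the edge;
\item on a boundary edge, the field is parallel to the edge.
\end{itemize}
The velocity of a discrete deformation is a variation. On each edge it is, modulo the direction of the edge, the affine interpolation of the velocities of the endpoints. For any variation, $\delta\cE_H(V)$ is computed from the affine areas and cone volumes of the deformed patches.

\begin{definition}
An interpolated net is {\it $H$-critical} if $\delta\cE_H=0$ for all discrete deformations, and {\it strongly $H$-critical} if $\delta\cE_H=0$ for all variations.
\end{definition}

Let $p=(u,v)$ be an interior vertex. Denote its neighbors by
$$
p_1=(u+1,v),\quad p_2=(u,v+1),\quad p_3=(u-1,v),\quad p_4=(u,v-1),
$$
with indices modulo $4$. Let $\nu^i$ be the co-normal of the patch containing $p$, $p_i$ and $p_{i+1}$, and put
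\begin{align}
C(p)&=\nu^1(p)-\nu^2(p)+\nu^3(p)-\nu^4(p),\notag\\
K(p)&=\sum_{i=1}^4(-1)^{i+1}\bigl(\nu^i(p_i)+\nu^i(p_{i+1})-\nu^i(p)\bigr)=C(p)+\sum_{e\ni p}\partial J_e .\label{K}
\end{align}

\begin{proposition}\label{first}
For every variation $V$,
\begin{equation}\label{FV}
\delta\cE_H(V)=\frac32\sum_f(H-H_f)\iint\omega\,\nu\cdot V+\sum_e\partial J_e\cdot\overline V_e+\frac12\sum_pC(p)\cdot V(p).
\end{equation}
Here $e$ and $p$ run over the interior edges and vertices, and $\overline V_e$ is the mean of $V$ over the segment $e$, taken from either side. Moreover, $S$ is $H$-critical if and only if $H_f=H$ for all $f$ and $K(p)=0$ for all interior $p$.
\end{proposition}

\begin{proof}
Integrate \eqref{dArea} and \eqref{dVol} over each patch. The divergence terms of \eqref{dVol} give $\frac13\oint[r,V,dr]$. These integrals cancel on interior edges and vanish on boundary edges. The term $\frac12(\nu\cdot V)_{st}$ gives the values of $\frac12\nu\cdot V$ at the corners, with alternating signs, and hence the last sum. The last two terms of \eqref{dArea} give $\int V\cdot d\nu$ over the lower and left edges, minus the same integrals over the upper and right edges. As $\nu$ is affine, the integral over $e=ab$ is $(\nu(b)-\nu(a))\cdot\overline V_e$, and components of $V$ along $e$ do not contribute. This proves \eqref{FV}.

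If only the parameter $\theta$ of one patch $f$ changes, the last two sums vanish. By Lemma \ref{quadric}(3), the derivative is zero exactly when $H_f=H$. Suppose that this holds for all $f$, and move one vertex $p$. Modulo the edge directions, $\overline V_e=\frac12V(p)$ on the four edges at $p$ and $\overline V_e=0$ on the others. Thus $\delta\cE_H=\frac12K(p)\cdot V(p)$.
\end{proof}

By Lemma \ref{quadric}(3), the linear form $\delta\Vol$ is non-zero on discrete deformations. So $S$ is $H$-critical for some $H$ if and only if $\delta\cA=0$ whenever $\delta\Vol=0$. In other words, $H$-criticality is criticality of the affine area at fixed volume.

The patches can be eliminated, in the spirit of the exact discrete Lagrangians of mechanics \cite{MW}. For a net $q$, set
\begin{equation}\label{FH}
\cF_H(q)=\sum_f\left(\int_0^F\sqrt{1+\tfrac{1}{16}H^2x^2}\,dx+\frac H{16}\Bigl[\sum_{i,j}q_{ij},\,q_{11}-q_{00},\,q_{01}-q_{10}\Bigr]\right).
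\end{equation}
Note that $\cF_0=\sum F$ is the functional of \cite{CAL}. Critical points of $\cF_H$ are always taken with respect to the interior vertices.

\begin{corollary}\label{reduced}
A net is critical for $\cF_H$ if and only if its $H$-interpolation is $H$-critical.
\end{corollary}

\begin{proof}
For a single patch, \eqref{FV} gives $\partial_\theta\cA=-\frac32H_f\,\partial_\theta\Vol$. Integrating,
$$
\Vol(\theta)-\Vol(0)=\frac{F^2}{12}\Bigl(\coth\theta-\frac{\theta}{\sinh^2\theta}\Bigr).
$$
For $H\ne0$ and $\sinh\theta=HF/4$, it follows that
$$
\cA+\tfrac32H\bigl(\Vol(\theta)-\Vol(0)\bigr)=\frac2H(\theta+\sinh\theta\cosh\theta),
$$
which is the integral in \eqref{FH}. The cone volume of the bilinear patch is $\Vol(0)=\frac1{24}[\sum q_{ij},q_{11}-q_{00},q_{01}-q_{10}]$. So $\cF_H(q)$ is the value of $\cE_H$ on the $H$-interpolation, and this is also clear for $H=0$. Since $\partial_\theta\cE_H=0$ there, the chain rule completes the proof.
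\end{proof}

\subsection{Subdivision and the main theorem}

A {\it strip} is a row or a column of quadrangles. To {\it cut} it, choose in one of its patches an inner ruling that runs along the strip, and continue it by rulings of the other patches of the strip. A {\it subdivision} of $S$ is obtained by cutting some strips, each of them once. It is {\it full} if every strip is cut. For bilinear patches, one may simply add the midpoints of the edges and the barycenters of the quadrangles.

A subdivision is again an interpolated net. Indeed, each piece is a rational bilinear patch with positive weights, and increasing M\"obius changes of $s$ and $t$ bring it to the form \eqref{patch}. Such changes preserve the sign of $M$, the co-normal and the mean curvature.

\begin{lemma}\label{subdivision}
A subdivision of $S$ is $H$-critical if and only if $S$ is $H$-critical and $\partial J_e=0$ for each interior edge $e$ that is cut.
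\end{lemma}

\begin{proof}
We apply Proposition \ref{first}, using the second expression in \eqref{K}. The condition $H_f=H$ is unaffected by subdivision. The new edges inside an old patch have no jump, so $K=0$ at a new vertex inside a patch. At a new vertex on an old interior edge $e$, we have $C=0$ and $K=\partial J_e$. If all these vanish, the jump is constant on both parts of each cut edge. Then the value of $K$ at each old vertex is unchanged.
\end{proof}

\begin{theorem}\label{variational}
Let $H\in\R$, and let $S$ be an interpolation of an arbitrary net $q$. The following are equivalent:
\begin{enumerate}
\item $S$ is strongly $H$-critical.
\item Some, equivalently every, full subdivision of $S$ is $H$-critical.
\item $S$ is the $H$-interpolation of $q$, and its jump is a constant vector along each interior coordinate polygon.
\end{enumerate}
The $H$-interpolation of an $H$-net has these properties; in particular, every $H$-net is critical for $\cF_H$. Conversely, they imply that $q$ is an $H$-net, provided that each interior coordinate polygon is non-planar or passes through a vertex with planar cross.
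\end{theorem}

\begin{proof}
At an interior vertex we have
$$
C=(\nu^1-\nu^4)-(\nu^2-\nu^3)=(\nu^1-\nu^2)-(\nu^4-\nu^3).
$$
So $C(p)$ is the difference of the jumps at $p$ on the two horizontal edges, and also on the two vertical edges. Item 3 therefore says that $H_f=H$, $\partial J_e=0$ and $C(p)=0$ everywhere. By \eqref{K}, this is the same as saying that $S$ is $H$-critical and that every $\partial J_e$ vanishes. Lemma \ref{subdivision} now shows that items 2 and 3 are equivalent.

Item 3 implies item 1 by \eqref{FV}. Conversely, a strongly $H$-critical $S$ is $H$-critical. Given an interior edge $e$, there are variations that vanish on all other edges and have any prescribed mean on $e$. Then \eqref{FV} gives $\partial J_e=0$, and item 3 follows.

An $H$-net satisfies item 3 with all jumps zero, and it is critical for $\cF_H$ by Corollary \ref{reduced}. Finally, assume item 3, and let $J$ be the jump along an interior coordinate polygon. All edges of the polygon are orthogonal to $J$, so $J=0$ if the polygon is non-planar. If the polygon passes through a vertex with planar cross, then $J=0$ by Lemma \ref{jump}.
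\end{proof}

The theorem of \cite{CAL} is the assertion that $0$-nets are critical for $\cF_0$.

\section{Critical points of the vertex functional}

We now ask what follows from the criticality of $q$ itself. In this section every net carries its $H$-interpolation, so $q$ is critical for $\cF_H$ if and only if $K=0$ at all interior vertices.

\subsection{Asymptotic nets}

Let $p$ be an interior vertex of an asymptotic net, let $e_i=q(p_i)-q(p)$, and let $n\neq0$ be normal to the cross at $p$. The planes of the crosses at $p$ and $p_i$ are distinct, since $F\ne0$. Hence there is a unique vector $\mu_i$, normal to the cross at $p_i$, with
$$
n\times\mu_i=(-1)^{i+1}e_i .
$$
Put $\eta=(\mu_2-\mu_4)\times(\mu_1-\mu_3)$.

\begin{definition}
The vertex $p$ is {\it unfolded} if $n$ can be chosen so that the four vectors $e_i\times e_{i+1}$ are positive multiples of $n$. It is {\it tame} if, for such an $n$, we also have
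\begin{equation}\label{tame}
(\mu_1+\mu_2+\mu_3+\mu_4)\cdot\eta\ \ge\ 0 .
\end{equation}
\end{definition}

These conditions involve neither $H$ nor the patches. Since $e_i\times e_{i+1}=[n,\mu_{i+1},\mu_i]\,n$, an unfolded vertex satisfies $n\cdot\eta=\sum_i[n,\mu_{i+1},\mu_i]>0$. If $n$, the $\mu_i$ and their difference quotients approximate the co-normal $\nu$ of a smooth surface and its derivatives, then the direction of $\eta$ approximates that of $\xi$. Such a vertex is tame, because $\nu\cdot\xi=1$.

\begin{theorem}\label{asymptotic}
Let $q$ be an asymptotic net and $H\in\R$. Assume one of the following:
\begin{enumerate}
\item Every interior vertex is tame.
\item Some interior vertex is tame, and no three neighbors of an interior vertex are collinear.
\end{enumerate}
Then $q$ is critical for $\cF_H$ if and only if it is an $H$-net.

With neither assumption, $q$ is an $H$-net if and only if the subdivision obtained by cutting one horizontal and one vertical strip, chosen arbitrarily, is $H$-critical.
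\end{theorem}

\begin{proof}
By Theorem \ref{variational} and Lemma \ref{subdivision}, $H$-nets and their subdivisions are critical. For the converses, let $p$ be an interior vertex. There are real numbers $x_i\neq0$ with $\nu^i(p)=n/x_i$, and \eqref{Lel} gives $\nu^i(p_i)=x_i\mu_i$ and $\nu^i(p_{i+1})=x_i\mu_{i+1}$. Put $d_i=x_i-x_{i-1}$. The edge $pp_i$ is smooth if and only if $d_i=0$, and \eqref{K} becomes
\begin{equation}\label{Kx}
K(p)=\sum_i(-1)^{i+1}\Bigl(d_i\mu_i-\frac n{x_i}\Bigr).
\end{equation}
Thus $n\times K(p)=\sum d_ie_i$, and $K(p)=0$ implies
\begin{equation}\label{tangential}
\sum_i d_i=0,\qquad\sum_i d_ie_i=0 .
\end{equation}

Suppose that $p$ is unfolded, so that all $x_i>0$. We claim that a non-zero solution of \eqref{tangential} has $d_jd_{j+2}>0$ for $j=1$ or $j=2$. Otherwise there is an index $i$ with $d_i,d_{i+1}\ge0\ge d_{i+2},d_{i+3}$, and
$$
d_ie_i+d_{i+1}e_{i+1}=|d_{i+2}|e_{i+2}+|d_{i+3}|e_{i+3}.
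$$
The four angles from $e_i$ to $e_{i+1}$ lie in $(0,\pi)$, so their sum is $2\pi$. The two sides of the equation lie in opposite sectors, which meet only at the origin. Hence all $d_i$ vanish, and the claim is proved.

Next, $\mu_1\cdot\eta=\mu_3\cdot\eta$ and $\mu_2\cdot\eta=\mu_4\cdot\eta$. Put $c=(\mu_1+\mu_2)\cdot\eta/(n\cdot\eta)$, so that \eqref{tame} reads $c\ge0$. Pairing \eqref{Kx} with $\eta$ and using $d_1+d_3=-(d_2+d_4)$, we obtain, for both $j=1$ and $j=2$,
\begin{equation}\label{normal}
(-1)^{j+1}\frac{K(p)\cdot\eta}{n\cdot\eta}=d_j\Bigl(c+\frac1{x_{j-1}x_j}\Bigr)+d_{j+2}\Bigl(c+\frac1{x_{j+1}x_{j+2}}\Bigr).
\end{equation}
If $c\ge0$ and $d_jd_{j+2}>0$, the right side is not zero. So at a tame vertex with $K(p)=0$, all four edges are smooth. This settles case 1.

In case 2, suppose that one edge at an interior vertex is smooth. Then \eqref{tangential} is an affine relation among three non-collinear points, so all four edges are smooth. Smoothness therefore spreads from the tame vertex to all interior vertices.

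For the last statement, Lemmas \ref{subdivision} and \ref{jump} show that $q$ is critical and that the interior edges which are cut are smooth. If two consecutive $d_i$ vanish at a vertex, then so do the other two, by \eqref{tangential} and the independence of consecutive $e_i$. Now use induction on the distance to the quadrangle where the two strips meet. At an interior vertex, consider the horizontal edge pointing towards the vertical strip and the vertical edge pointing towards the horizontal strip. Each of them is cut or ends at a nearer interior vertex. Both are therefore smooth, and hence so are all four edges.
\end{proof}

At a single unfolded vertex, inequality \eqref{tame} cannot be weakened.

\begin{proposition}\label{sharp}
Let $q$ be an asymptotic net on $\{-1,0,1\}^2$ whose central vertex $p$ is unfolded but not tame. There is an asymptotic net with the same $e_i$, $n$ and $\mu_i$ which is critical for $\cF_0$ and is not a discrete affine minimal surface.
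\end{proposition}

\begin{proof}
Move each corner vertex along the open ray from $q(p)$ through it. This preserves the planes of the crosses at the $p_i$, and multiplies the corresponding $F$ by an arbitrary positive number. Since $\nu^i(p)=(e_i\times e_{i+1})/F$ for $H=0$, the $x_i$ can be given any positive values.

Equations \eqref{tangential} are three linear conditions on four numbers, so they have a solution $d\ne0$. Choose $x_i>0$ with these differences, and $j$ with $d_jd_{j+2}>0$. Replace each $x_i$ by $\lambda x_i$. Since $c<0$, the right side of \eqref{normal} has opposite signs for small and for large $\lambda>0$. At a zero we have $K(p)\cdot\eta=0$ and $n\times K(p)=0$. Hence $K(p)=0$, although some edge is not smooth.
\end{proof}

\subsection{Nets that are smooth next to the boundary}

For an arbitrary net and an interior vertex $p$, put
$$
\Delta(p)=[\nu^3(p_3),\ \nu^4(p_1),\ \nu^2(p_2)-\nu^3(p)].
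$$
This is a discrete version of $2[\nu,\nu_s,\nu_t]=-2\omega$. For instance, $\Delta=-2$ on the $0$-net $(u,v,uv)$.

\begin{theorem}\label{boundary}
Let $D$ be finite, and let $q$ be a net with $\Delta\neq0$ at all interior vertices. Suppose that $q$ is critical for $\cF_H$ and that every interior edge with an endpoint on the boundary is smooth. Then $q$ is an $H$-net. Moreover, no other critical net agrees with $q$ on all quadrangles that meet the boundary.
\end{theorem}

\begin{proof}
Order the quadrangles row by row, from the bottom and from the left. We prove by induction that the lower and left edges of each quadrangle $f$ are smooth whenever they are interior. In the first row and column this is part of the hypothesis. Otherwise the lower left vertex $p$ of $f$ is interior, and the edges $pp_3$ and $pp_4$ are smooth by induction. Put
$$
n_0=\nu^2(p)=\nu^3(p)=\nu^4(p),\qquad n_1=\nu^4(p_1),\qquad m_0=\nu^2(p_2).
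$$
The edges of $f$ at $p$ are $n_0\times n_1$ and $-n_0\times m_0$, so $n_0,n_1,m_0$ are independent. By \eqref{Lel}, the co-normals of $f$ have the form
$$
\nu^1(p)=n_0/x,\qquad \nu^1(p_1)=xn_1+\alpha n_0,\qquad\nu^1(p_2)=xm_0+\beta n_0 .
$$
Then $0=K(p)=(x-1)(n_1+m_0)+(\alpha+\beta+1-1/x)n_0$. Hence $x=1$ and $\beta=-\alpha$, and it remains to prove that $\alpha=0$.

Let $p'=p_1$. If $p'$ is on the boundary, then $\alpha=0$ by hypothesis. If it is interior, number the patches around $p'$ and put $n_2=\nu^4(p'_1)$ and $m_1=\nu^2(p'_2)$. The edge $p'p'_4$ is smooth by induction, so $K(p')=0$ reads
$$
\nu^1(p'_1)+\nu^1(p'_2)-\nu^1(p')=m_1+n_2-n_1-\alpha n_0 .
$$
The left side is orthogonal to $\nu^1(p')\times(\nu^1(p'_1)+\nu^1(p'_2))$. By \eqref{Lel}, this vector equals $n_1\times n_2+(n_1+\alpha n_0)\times m_1$. Therefore
\begin{align*}
0&=-\alpha[n_0,n_1,n_2+m_1]+\alpha[n_2-n_1,n_0,m_1]\\
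&=-\alpha[n_0,n_2,m_1-n_1]=-\alpha\,\Delta(p'),
\end{align*}
and $\alpha=0$.

For uniqueness, run the same induction on a second critical net, adding the assertion that the patches treated so far are those of $q$. Then $n_0,n_1,n_2,m_0$ are co-normals of $q$. By Lemma \ref{quadric},
$$
m_1=\frac{n_1+m_0}{1+\frac12H[n_0,m_0,n_1]}-n_0
$$
for every $\alpha$, so $m_1$ is also a co-normal of $q$. Thus $\Delta(p')$ is the same for both nets. Again $\alpha=0$, and the patch of $f$ is that of $q$.
\end{proof}

\subsection{Examples}

For $H=0$, the co-normal at a corner is the cross product of the two oriented edges there, horizontal first, divided by $F$. By \eqref{Moutard}, $K(p)$ is then the alternating sum of the co-normals at the four corners opposite to $p$.

\begin{example}[An asymptotic critical net on $\Z^2$]
Let
$$
q(u,v)=(x,\ x^2,\ x^3-u-8v),\qquad x=u+2v .
$$
Each translation of $\Z^2$ acts on $q$ by an affine map of determinant one, so it suffices to compute at $p=(0,0)$. The neighbors are $(\pm1,1,0)$ and $(\pm2,4,0)$, so the net is asymptotic, and $F=6$. At the opposite corners, the vectors $6\nu^i$ are
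$$
(-54,18,-2),\quad(-18,18,-6),\quad(54,18,2),\quad(18,18,6).
$$
Hence $K=0$, and $q$ is critical for $\cF_0$. At $p$, the vectors $6\nu^i$ are $2,6,-2,-6$ times $(0,0,1)$. So the crosses are folded and $q$ is not minimal.
\end{example}

\begin{example}[An unfolded critical net]
On $\{-1,0,1\}^2$, let $q(u,v)=(u,v,0)$ when $uv=0$, and
$$
q(\pm1,\pm1)=(\mp1,\mp1,4),\qquad q(\mp1,\pm1)=(\pm\tfrac14,\mp\tfrac14,-1).
$$
This net is asymptotic and its center $p$ is unfolded. The values of $F$ are $2,1,2,1$, and the co-normals at the opposite corners are
$$
(-2,-2,-\tfrac32),\quad(-1,1,-\tfrac32),\quad(2,2,-\tfrac32),\quad(1,-1,-\tfrac32).
$$
So $q$ is critical for $\cF_0$. It is not minimal, because $\nu^2(p)=2\nu^1(p)$. In particular, the situation of Proposition \ref{sharp} does occur.
\end{example}

\begin{example}[Creases]
For arbitrary $g,h:\Z\to\R$, let $q(u,v)=(u,v,uv+g(u)+h(v))$. Extend $g$ and $h$ piecewise linearly. The bilinear interpolation is the graph of $xy+g(x)+h(y)$, and $\nu=(-y-g',-x-h',1)$. The jumps are constant along the coordinate polygons, so this surface is strongly $0$-critical. It is minimal only when $g$ and $h$ are affine. Thus the proviso at the end of Theorem \ref{variational} cannot be omitted.
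\end{example}

\begin{example}[Non-zero $H$]
For $h>0$, let
$$
q(u,v)=\bigl(\cos\tfrac\pi2(u+v),\ \sin\tfrac\pi2(u+v),\ h(u-v)\bigr).
$$
Then $F^2=4h$, and neither the crosses nor the coordinate polygons are planar. Translations of $\Z^2$ act by screw motions, and $(u,v)\mapsto(-u,-v)$ acts by the half-turn about the first axis. So it suffices to compute the first component of $K(0,0)$. The corner co-normals of \eqref{patch} are those of the bilinear patch multiplied by $e^{-\theta}$ at $q_{00},q_{11}$ and by $e^{\theta}$ at $q_{10},q_{01}$. The terms $i=1,3$ of \eqref{K} each contribute $2he^{-\theta}/F$, and the terms $i=2,4$ each contribute $2h(2e^{-\theta}-e^\theta)/F$. Hence $K=0$ when $e^{2\theta}=3$, that is, when $H=2/\sqrt{3h}$.

This covers every $H>0$, and replacing $u$ by $-u$ changes the sign of $H$. Together with Example 1, it shows that for every $H\in\R$ the functional $\cF_H$ has a critical point on $\Z^2$ that is not an $H$-net.
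\end{example}

\end{document}
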